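\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{note}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\Mf}{\mathcal M_f(X)}
\newcommand{\V}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\IN}{\mathbb N}
\newcommand{\htop}{h_{top}}
\newcommand{\PZ}{P_Z(\varphi)}
\newcommand{\VPZ}{P^{\ast}_Z(\varphi)}
\newcommand{\FPZ}{P^{\flat}_Z(\varphi)}
\newcommand{\Ppack}{P^{pack}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Sharp Bounds for Topological Pressure]{A sharp variational bound for the topological pressure of non-compact sets}
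\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thompson bounded the Pesin--Pitskel pressure of an arbitrary set by the largest free energy of a limit point of the empirical measures of its points. We replace this with an optimal bound, and show that the new bound is attained on all saturated sets whenever the ergodic measures are entropy-dense at each scale. No form of specification, shadowing or expansivity is assumed. For maps of finite entropy, this density condition is necessary and sufficient for the formula to hold in every $G_\delta$ subset of total probability. Under the same condition, Thompson's pressure of a saturated set is its packing pressure. We also show that density of the ergodic measures alone forces every invariant measure to have a generic point.
\end{abstract}
\maketitle

\section{Introduction.}
The topological pressure $\PZ$ of a non-compact set, introduced by Bowen for $\varphi=0$ \cite{Bo73} and by Pesin and Pitskel in general \cite{PP}, is defined through coverings. One would like to read it off from the statistics of the orbits in $Z$. Let $\V(x)$ be the set of limit points of the empirical measures of $x$. Thompson \cite[Theorem 4.3]{Th} proved that
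\begin{equation}\label{thompson}
\PZ\le\VPZ:=\sup_{x\in Z}\ \sup_{\mu\in\V(x)}\Big\{h_\mu+\int\varphi\,d\mu\Big\}.
\end{equation}
In this paper we find the best bound of this kind and identify the systems in which it is attained.

We begin with what is known. The inner supremum in (\ref{thompson}) can be replaced by an infimum. For entropy this goes back to \cite{Bo73}; see also \cite{PS07}, \cite{PC}. The test cases for equality are the saturated sets $G_K=\{x:\V(x)=K\}$. Pfister and Sullivan \cite{PS07} proved that $\htop(G_K)=\inf_{\mu\in K}h_\mu$ under two hypotheses: the $g$-almost product property, which is a weak form of specification, and uniform separation, which is a weak form of expansivity. The second is not needed when $K$ is a single measure \cite{PS07}, \cite{FLP}. Pei and Chen \cite{PC} treated pressure, and Zhou, Chen and Cheng \cite{ZCC} treated packing entropy. The formula has since been extended to shifts with non-uniform structure \cite{ZC}, to non-uniformly hyperbolic systems \cite{LLST} and, very recently, to generic Lorenz attractors \cite{HTWZ}. All of these lower bounds are obtained by gluing orbit segments together. So are the generic points constructed by Sigmund \cite{Si} and by Gelfert and Kwietniak \cite{GK}.

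Our first result is that, for every continuous map of a compact metric space and every set $Z$,
\[
\PZ\le\FPZ:=\sup_{x\in Z}\ \lim_{\epsilon\to0}\ \inf_{\mu\in\V(x)}\Big\{h_\mu(\epsilon)+\int\varphi\,d\mu\Big\},
\]
where $h_\mu(\epsilon)$ is the least entropy of a partition of diameter less than $\epsilon$. The order of the limit and the infimum matters. We give a map with specification and a set $G_K$ of zero entropy although every measure in $K$ has entropy $\log2$. Thus the new bound is strictly better than the earlier ones, and uniform separation cannot simply be deleted from the theorem of Pfister and Sullivan.

Our main result is that $\PZ=\FPZ$ for every union $Z$ of saturated sets, provided only that each invariant measure is a limit of ergodic measures whose entropies converge partition by partition. Under the same assumption, $\VPZ$ is the packing pressure of $Z$. For asymptotically $h$-expansive maps, the assumption is just the usual entropy density of ergodic measures. It also follows from the approximate product property of \cite{PS05}. The formula survives intersection with any $G_\delta$ set of total probability, and in this form it has a converse: if the topological entropy is finite, the formula holds \emph{if and only if} the assumption does. We do not prove the converse for maps of infinite entropy.

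The proof glues no orbits. If a set of well behaved points has positive measure for an ergodic measure $\nu$, we show that it still has positive measure for any ergodic measure close enough to $\eta\nu+(1-\eta)\nu'$. The set is defined by conditions at infinitely many times, and we control these with maximal inequalities. Taking $\eta$ small and repeating, we steer an orbit along any prescribed path of measures.

In \S\ref{defs}, we give the definitions. In \S\ref{props}, we prove the maximal inequalities. In \S\ref{main}, we state and prove the main theorems, and \S\ref{examples} contains examples. In \S\ref{noncompact}, we consider generic points in a non-compact ambient space. The appendix deals with the approximate product property.

\section{Definitions and Notation.}\label{defs}
Throughout, $f$ is a continuous map of a compact metric space $(X,d)$ and $\varphi\in C(X)$. We write $\M(X)$ for the Borel probability measures and $\Mf$ for the invariant ones. We metrize the weak$^*$ topology by
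\[
D(\mu,\nu)=\sum_{i\ge1}2^{-i}\Big|\int g_i\,d\mu-\int g_i\,d\nu\Big|,
\]
where $(g_i)$ is dense in $C(X,[0,1])$. The distance to a convex set is then a convex function. The segment joining $\nu$ and $\nu'$ is $[\nu,\nu']$.

Put $S_n\varphi=\sum_{i<n}\varphi\circ f^i$ and $\delta_{x,n}=\frac1n\sum_{i<n}\delta_{f^ix}$. By a \emph{continuum} we mean a non-empty compact connected subset of $\Mf$. The set $\V(x)$ of limit points of $\delta_{x,n}$ is always a continuum \cite[Proposition 3.8]{DGS}. We let $G_K=\{x:\V(x)=K\}$ and $G_\mu=G_{\{\mu\}}$.

Partitions are finite and Borel. The atom of $\xi$ containing $x$ is $\xi(x)$, and $\xi^n=\bigvee_{i<n}f^{-i}\xi$. We call $\xi$ \emph{$\mu$-regular} if the union $\partial\xi$ of the boundaries of its atoms is $\mu$-null. For $\mu\in\Mf$, let $h_\mu(\xi)=\lim\frac1nH_\mu(\xi^n)$, which is affine in $\mu$, and let
\[
h_\mu(\epsilon)=\inf\{h_\mu(\xi):\diam\xi<\epsilon\}.
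\]
This increases to $h_\mu$ as $\epsilon$ decreases to $0$. Such functions belong to the theory of entropy structures \cite{Do}. They have been applied to saturated sets in the study of metric mean dimension \cite{Yu}, \cite{JLY}.

\begin{definition}
For a continuum $K$ and a set $Z\subset X$, let
\[
\Theta(K,\varphi)=\lim_{\epsilon\to0}\inf_{\mu\in K}\Big\{h_\mu(\epsilon)+\int\varphi\,d\mu\Big\},\qquad\FPZ=\sup_{x\in Z}\Theta(\V(x),\varphi).
\]
\end{definition}

\begin{definition}
Invariant measures $\theta_j$ \emph{converge in entropy} to $\mu$ if $\theta_j\to\mu$ and $h_{\theta_j}(\xi)\to h_\mu(\xi)$ for every $\mu$-regular partition $\xi$. A convex set $\CC\subset\Mf$ is \emph{approximable} if each of its elements is a limit of ergodic measures in $\CC$. It is \emph{entropy-approximable} if each of its elements is a limit in entropy of ergodic measures in $\CC$.
\end{definition}

\begin{definition}
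A set $E\subset X$ is \emph{$\CC$-full} if it is a $G_\delta$ set and $\nu(E)=1$ for every ergodic $\nu\in\CC$. When $\CC=\Mf$, we say that $E$ is \emph{full}.
\end{definition}

The space $X$ and the set of recurrent points are examples of full sets.

\begin{note}
All pressures of the empty set are $-\infty$, which differs from the convention of \cite{Th}. We write $\htop(Z)=P_Z(0)$ and $b(p)=-p\log p-(1-p)\log(1-p)$.
\end{note}

\subsection{Some classical notions.}
Let $d_n(x,y)=\max_{i<n}d(f^ix,f^iy)$ and $B_n(y,\rho)=\{x:d_n(x,y)<\rho\}$. The \emph{weight} of a countable set $\Gamma\subset X\times\IN$ is
\[
w_s(\Gamma)=\sum_{(y,n)\in\Gamma}e^{-sn+S_n\varphi(y)}.
\]
If it is finite, then $\Gamma$ has finitely many pairs for each $n$. We call $Z$ \emph{$(s,\rho)$-null} if there is $\Gamma$ with $w_s(\Gamma)<\infty$ such that each point of $Z$ lies in $B_n(y,\rho)$ for infinitely many $(y,n)\in\Gamma$. This says exactly that the Carath\'eodory outer measure of $Z$ vanishes, so the Pesin--Pitskel pressure is
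\[
\PZ=\sup_{\rho>0}\ \inf\{s:Z\text{ is }(s,\rho)\text{-null}\}.
\]
For the equivalence with the definition by open covers, see \cite[\S11]{Pe} or \cite{Cl}. A countable union of $(s,\rho)$-null sets is $(s,\rho)$-null. Since Bowen balls are open, every $(s,\rho)$-null set lies in an $(s,\rho)$-null $G_\delta$ set.

For $Y\subset X$, let $Q_n(Y,\rho)$ be the infimum of $\sum_{y\in F}e^{S_n\varphi(y)}$ over finite sets $F\subset X$ with $Y\subset\bigcup_{y\in F}B_n(y,\rho)$. Let $\overline{CP}_Y(\varphi,\rho)=\limsup\frac1n\log Q_n(Y,\rho)$. We use the packing pressure in the form
\[
\Ppack_Z(\varphi)=\sup_{\rho>0}\ \inf\Big\{\sup_i\overline{CP}_{Z_i}(\varphi,\rho):Z\subset\bigcup_{i\ge1}Z_i\Big\};
\]
see \cite[Appendix A]{Di} for the equivalence with the definition by packings.

For $\theta\in\Mf$ and a given partition $\xi$, let $J_\theta$ be the conditional information function of $\xi$ given $\bigvee_{i\ge1}f^{-i}\xi$. Then $\int J_\theta\,d\theta=h_\theta(\xi)$. By the chain rule, $S_nJ_\theta$ is the conditional information function of $\xi^n$ given $\bigvee_{i\ge n}f^{-i}\xi$. Hence $\int_Ae^{S_nJ_\theta}d\theta\le1$ for each $A\in\xi^n$, and so
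\begin{equation}\label{info}
\theta\{x\in A:S_nJ_\theta(x)\ge r\}\le e^{-r}\qquad(A\in\xi^n,\ r\in\mathbb R).
\end{equation}
We also use the maximal ergodic inequality: if $g\ge0$ is integrable and $a>0$, then $\theta\{\sup_n\frac1nS_ng>a\}\le a^{-1}\int g\,d\theta$.

\section{Properties of convergence in entropy.}\label{props}
We first give a criterion for approximation in entropy.

\begin{lemma}\label{criterion}
Let $\EE\subset\Mf$ and $h_\mu<\infty$. Suppose that for each $s<h_\mu$ there is $\epsilon>0$ such that every neighbourhood of $\mu$ contains some $\nu\in\EE$ with $h_\nu(\epsilon)\ge s$. Then $\mu$ is a limit in entropy of measures in $\EE$.
\end{lemma}
\begin{proof}
Let $\xi,\zeta$ be $\mu$-regular. The functions
\[
h_\nu(\xi)=\inf_n\tfrac1nH_\nu(\xi^n),\qquad h_\nu(\xi\vee\zeta)-h_\nu(\xi)=\inf_n\tfrac1nH_\nu(\zeta^n\mid\xi^n)
\]
of $\nu$ are upper semi-continuous at $\mu$. So whenever $\nu_j\to\mu$, we have $\limsup h_{\nu_j}(\xi)\le h_\mu(\xi)$ and
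\begin{equation}\label{compare}
\liminf_jh_{\nu_j}(\xi)\ge\liminf_jh_{\nu_j}(\zeta)-h_\mu+h_\mu(\xi).
\end{equation}
Fix $\mu$-regular partitions $\zeta_l$ with diameters tending to $0$. Use the hypothesis with $s=h_\mu-1/i$, and (\ref{compare}) with $\diam\zeta<\epsilon$. This gives $\theta_i\in\EE$ with $D(\theta_i,\mu)<1/i$ and $h_{\theta_i}(\zeta_l)>h_\mu(\zeta_l)-2/i$ for all $l\le i$. Now apply (\ref{compare}) to the sequence $(\theta_i)$ with $\zeta=\zeta_l$, and let $l\to\infty$.
\end{proof}

\begin{remark}\label{uniform}
Suppose that $h_\mu(\epsilon)\to h_\mu$ uniformly on $\Mf$. This holds for expansive maps and, more generally, for asymptotically $h$-expansive maps \cite{Mi}, \cite{Do}. Then $\Theta(K,\varphi)=\inf_{\mu\in K}\{h_\mu+\int\varphi\,d\mu\}$. Moreover, by lemma \ref{criterion}, $\Mf$ is entropy-approximable precisely when the ergodic measures are entropy-dense in the usual sense: every $\mu$ is a limit of ergodic measures $\nu_j$ with $h_{\nu_j}\to h_\mu$.
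\end{remark}

We say that sets $Y_n$, which may also depend on $j$, are \emph{negligible} for a sequence of measures $(\theta_j)$ if
\[
\lim_{N\to\infty}\limsup_{j\to\infty}\theta_j\Big(\bigcup_{n\ge N}Y_n\Big)=0.
\]
The next two lemmas are versions of the theorems of Birkhoff and of Shannon, McMillan and Breiman which hold uniformly along a convergent sequence. In both, $\nu$ and $\nu'$ are ergodic and $\lambda\in[\nu,\nu']$.

\begin{lemma}\label{birkhoff}
Let invariant measures $\theta_j$ converge to $\lambda$, and let $U\subset\M(X)$ be an open set containing $[\nu,\nu']$. Then the sets $\{x:\delta_{x,n}\notin U\}$ are negligible for $(\theta_j)$.
\end{lemma}
\begin{proof}
Write $I=[\nu,\nu']$ and choose $a>0$ so that $U$ contains the $2a$-neighbourhood of $I$. The function $g_L(x)=D(\delta_{x,L},I)$ is continuous. By the ergodic theorem for $\nu$ and $\nu'$, we have $\int g_L\,d\lambda\to0$ as $L\to\infty$. The measure $\delta_{x,n}$ is within $L/n$ of $\frac1n\sum_{i<n}\delta_{f^ix,L}$, so convexity gives
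\[
D(\delta_{x,n},I)\le\tfrac1nS_ng_L(x)+L/n.
\]
If $n>L/a$ and $\delta_{x,n}\notin U$, then $\frac1nS_ng_L(x)>a$. By the maximal inequality, the set where this happens for some $n$ has $\theta_j$-measure at most $a^{-1}\int g_L\,d\theta_j$. Let $j\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{lemma}\label{smb}
Let $\theta_j$ converge in entropy to $\lambda$, and let $\xi$ be regular for $\nu$ and $\nu'$. Suppose that $h_\kappa(\xi)+\int\varphi\,d\kappa>c$ for $\kappa=\nu,\nu'$. Then the sets $\{S_n(J_{\theta_j}+\varphi)\le cn\}$ are negligible for $(\theta_j)$.
\end{lemma}
\begin{proof}
As in \cite{AC}, we compare with a Markov approximation. Choose $a>0$ so that the hypothesis holds with $c+a$ in place of $c$, and let $\gamma>0$. We have $H_\lambda(\xi\mid\bigvee_{i=1}^Lf^{-i}\xi)<h_\lambda(\xi)+\gamma$ for some $L$. Perturbing the conditional probabilities of $\lambda$, we obtain strictly positive probability vectors $q(\,\cdot\mid A_1,\dots,A_L)$ on $\xi$ such that the bounded function
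\[
g(x)=-\log q\big(\xi(x)\mid\xi(fx),\dots,\xi(f^Lx)\big)
\]
satisfies $\int g\,d\lambda<h_\lambda(\xi)+\gamma$. This function is locally constant outside a closed set which is null for $\nu$, $\nu'$ and $\lambda$.

For $\theta\in\Mf$, put $u_\theta=g-J_\theta$. Conditioning on $\bigvee_{i\ge1}f^{-i}\xi$ shows that $\int e^{-u_\theta}d\theta\le1$. Since $(u^-)^2\le2(e^{-u}-1+u)$ for all real $u$, we obtain
\begin{equation}\label{pinsker}
0\le\int(u_\theta^-)^2d\theta\le2\int u_\theta\,d\theta=2\Big(\int g\,d\theta-h_\theta(\xi)\Big).
\end{equation}
Convergence in entropy gives $\int u_{\theta_j}d\theta_j<\gamma$ for large $j$. For these $j$, (\ref{pinsker}) yields $\int u_{\theta_j}^+d\theta_j\le\gamma+\sqrt{2\gamma}$.

Let $g'\le g$ be the lower semi-continuous envelope of $g$. By (\ref{pinsker}), we have $\int g'\,d\kappa=\int g\,d\kappa\ge h_\kappa(\xi)$ for $\kappa=\nu,\nu'$. So the open set $U=\{\kappa:\int(g'+\varphi)\,d\kappa>c+a\}$ contains $[\nu,\nu']$. If $S_n(J_{\theta_j}+\varphi)(x)\le cn$, then either $\delta_{x,n}\notin U$ or $S_nu_{\theta_j}^+(x)>an$. The first alternative is negligible by lemma \ref{birkhoff}. For large $j$, the second occurs for some $n$ on a set of $\theta_j$-measure at most $(\gamma+\sqrt{2\gamma})/a$. As $\gamma$ is arbitrary, the lemma follows.
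\end{proof}

\section{The relationship between $\PZ$, $\FPZ$ and $\VPZ$.}\label{main}
The upper bounds need no hypothesis.

\begin{theorem}\label{upper}
For every $Z\subset X$,
\[
\PZ\le\FPZ\le\sup_{x\in Z}\inf_{\mu\in\V(x)}\Big\{h_\mu+\int\varphi\,d\mu\Big\}\le\VPZ
\quad\text{and}\quad\Ppack_Z(\varphi)\le\VPZ.
\]
\end{theorem}

The first inequality is the one of interest. The packing inequality is essentially known (compare \cite{ZCC}), and comes out of the same argument. The following is our main theorem.

\begin{theorem}\label{equality}
Let $\CC\subset\Mf$ be convex, let $E$ be $\CC$-full and let $K\subset\CC$ be a continuum.

(1) If $\CC$ is approximable, then $G_K\cap E\ne\emptyset$.

(2) If $\CC$ is entropy-approximable, then
\[
P_{G_K\cap E}(\varphi)=\Theta(K,\varphi),\qquad\Ppack_{G_K\cap E}(\varphi)=\sup_{\mu\in K}\Big\{h_\mu+\int\varphi\,d\mu\Big\}.
\]
Hence $P_{Z\cap E}(\varphi)=\FPZ$ and $\Ppack_{Z\cap E}(\varphi)=\VPZ$ for every union $Z$ of sets $G_K$ with $K\subset\CC$.
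\end{theorem}

The hypotheses cannot be weakened, in the following sense.

\begin{theorem}\label{iff}
Suppose that $\htop(X)<\infty$. The following are equivalent:

(1) $\Mf$ is entropy-approximable,

(2) $P_{G_K\cap E}(\varphi)=\Theta(K,\varphi)$ for all continua $K$, all full sets $E$ and all $\varphi\in C(X)$,

(3) $\htop(G_\mu\cap E)=h_\mu$ for all $\mu\in\Mf$ and all full sets $E$ with $f(E)\subset E$.

\noindent With no assumption on the entropy, the ergodic measures are dense in $\Mf$ if and only if every $G_\mu$ meets every full set.
\end{theorem}

\subsection{Proof of theorem \ref{upper}.}
We carry out the usual counting argument (compare \cite{Bo73}, \cite{PS07}) at a fixed scale. A set is $(n,\epsilon)$-separated if $d_n(x,y)\ge\epsilon$ for any two of its points.

\begin{lemma}\label{count}
Suppose that $\mu\in\Mf$ and $h_\mu(\epsilon)+\int\varphi\,d\mu<s$. There are $s'<s$ and an open set $U\subset\M(X)$ containing $\mu$ such that, for all large $n$, every $(n,\epsilon)$-separated set $F\subset\{x:\delta_{x,n}\in U\}$ satisfies $\sum_{y\in F}e^{S_n\varphi(y)}\le e^{ns'}$.
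\end{lemma}
\begin{proof}
Choose $\xi_0=\{A_i\}$ and $s'<s$ with $\diam\xi_0<\epsilon$ and $h_\mu(\xi_0)+\int\varphi\,d\mu<s'$. Take compact sets $C_i\subset A_i$ of almost the same measure, and a $\mu$-regular partition $\zeta$ so fine that no atom meets two of the $C_i$ and $\diam\xi_0+2\diam\zeta<\epsilon$. Assign each atom of $\zeta$ to some $A_i$ which it meets, using the index of the $C_i$ which it meets if there is one. Merging atoms with the same index gives a $\mu$-regular partition $\xi$ with $\diam\xi<\epsilon$ and $H_\mu(\xi\mid\xi_0)$ as small as we please. So we may assume that $h_\mu(\xi)+\int\varphi\,d\mu<s'$.

If the lemma fails, there are $n_j\to\infty$ and $(n_j,\epsilon)$-separated sets $F_j$ with $\sum_{y\in F_j}e^{S_{n_j}\varphi(y)}>e^{n_js'}$ and $D(\delta_{y,n_j},\mu)<1/j$ for all $y\in F_j$. The averages of the measures $\delta_{y,n_j}$ over $F_j$, with weights proportional to $e^{S_{n_j}\varphi(y)}$, converge to $\mu$. Each atom of $\xi^{n_j}$ contains at most one point of $F_j$. In this situation, Misiurewicz's argument (see the proof of \cite[Theorem 9.10]{Wa}) gives
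\[
\limsup_j\frac1{n_j}\log\sum_{y\in F_j}e^{S_{n_j}\varphi(y)}\le h_\mu(\xi)+\int\varphi\,d\mu<s',
\]
a contradiction.
\end{proof}

Fix $s$ and $\epsilon$. By the Lindel\"of property, countably many sets $U_1,U_2,\dots$ from lemma \ref{count} cover $\{\mu\in\Mf:h_\mu(\epsilon)+\int\varphi\,d\mu<s\}$. The Bowen balls of radius $\epsilon$ around a maximal separated subset of $\{x:\delta_{x,n}\in U_i\}$ cover that set. So the points with $\delta_{x,n}\in U_i$ for infinitely many $n$ form an $(s,\epsilon)$-null set. It follows that
\begin{equation}\label{null}
Z(s,\epsilon):=\Big\{x:h_\mu(\epsilon)+\int\varphi\,d\mu<s\text{ for some }\mu\in\V(x)\Big\}\text{ is $(s,\epsilon)$-null.}
\end{equation}
If $s>\FPZ$, then $Z\subset Z(s,\epsilon)$ for every $\epsilon$, and hence $\PZ\le s$. The next two inequalities of the theorem are immediate.

If $s>\VPZ$ and $x\in Z$, then finitely many of the $U_i$ cover the compact set $\V(x)$. Thus $Z$ is covered by the sets $Z_l=\{x:\delta_{x,n}\in U_1\cup\dots\cup U_l\text{ for all }n\ge l\}$. Lemma \ref{count} gives $\overline{CP}_{Z_l}(\varphi,\epsilon)\le s$, so $\Ppack_Z(\varphi)\le s$. \qed

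\subsection{Construction of points in $G_K$.}
Let $K$ be a continuum and $\mu\in K$. As in \cite{Si}, choose a sequence $(\mu_k)$ in $K$ whose set of limit points is $K$, with $D(\mu_k,\mu_{k+1})\to0$. We can also arrange that $\mu_k=\mu$ for infinitely many $k$, by concatenating for $l=1,2,\dots$ finite $1/l$-dense $1/l$-chains from $\mu$ to $\mu$. Let $\BB_k$ be the open ball of radius $1/k$ around $\mu_k$.

\begin{proposition}\label{construct}
Let $O_k\subset X$ be open and $Y_n\subset X$ be closed. Let $\EE_k\subset\BB_k$ be a set of ergodic measures, each giving measure $1$ to $O_k$. Assume:

(a) some $\nu\in\EE_1$ satisfies $\nu(\bigcup_{n\ge N}Y_n)\to0$ as $N\to\infty$,

(b) for each $k$ and each $\nu\in\EE_k$, there are an ergodic $\nu'\in\BB_{k+1}$, a number $\eta\in(0,1)$ and a sequence $\theta_j\in\EE_{k+1}$ converging to $\eta\nu+(1-\eta)\nu'$, for which the sets $Y_n$ are negligible.

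\noindent Then some point of $G_K\cap\bigcap_kO_k$ lies in only finitely many of the $Y_n$.
\end{proposition}
\begin{proof}
Let $U_k$ be the open ball around $\mu_k$ of radius $D(\mu_k,\mu_{k+1})+1/k$. It is convex and contains $\BB_k\cup\BB_{k+1}$. The sets $T_{k,n}=\{x:\delta_{x,n}\in U_k\}\setminus Y_n$ are open. We choose $\nu_k\in\EE_k$, open sets $A_k$ and integers $N_1<N_2<\cdots$ so that $\overline{A_1}\subset O_1$ and
\begin{gather}
\nu_k(R_k)>0,\quad\text{where }R_k=A_k\cap\bigcap_{n\ge N_k}T_{k,n},\label{positive}\\
\overline{A_{k+1}}\subset A_k\cap O_{k+1}\cap\bigcap_{N_k\le n<N_{k+1}}T_{k,n}.\label{nested}
\end{gather}
Take $\nu_1$ from (a). By the ergodic theorem, $O_1\cap\bigcap_{n\ge N_1}T_{1,n}$ has positive $\nu_1$-measure for some $N_1$. Let $A_1$ be a small open neighbourhood of a compact subset of positive measure.

Given $\nu_k$, $A_k$ and $N_k$, apply (b) to $\nu_k$ and put $\lambda=\eta\nu_k+(1-\eta)\nu'$. For each $N>N_k$, the set $A_k\cap\bigcap_{N_k\le n<N}T_{k,n}$ is open and contains $R_k$. Weak$^*$ convergence therefore gives
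\[
\liminf_j\theta_j(R_k)\ge\lambda(R_k)-\limsup_j\theta_j\Big(\bigcup_{n\ge N}X\setminus T_{k,n}\Big).
\]
Since $[\nu_k,\nu']\subset U_k$, the last term tends to $0$ as $N\to\infty$, by lemma \ref{birkhoff} and (b). As $\lambda(R_k)\ge\eta\nu_k(R_k)>0$, we can take $\nu_{k+1}=\theta_j$ with $\nu_{k+1}(R_k)>0$.

By the ergodic theorem for $\nu_{k+1}$, there are $N_{k+1}>N_k$ and a compact set $C\subset R_k\cap O_{k+1}$ of positive $\nu_{k+1}$-measure on which $\delta_{x,n}\in U_{k+1}$ for all $n\ge N_{k+1}$. The right side of (\ref{nested}) is an open set containing $C$, so (\ref{nested}) holds for some open $A_{k+1}\supset C$. Since $C$ misses $Y_n$ for all $n\ge N_k$, we have $C\subset R_{k+1}$. This gives (\ref{positive}) and completes the induction.

By compactness, there is a point $x\in\bigcap_k\overline{A_k}$. It lies in every $O_k$, and in no $Y_n$ with $n\ge N_1$. For $N_k\le n<N_{k+1}$ we have $\delta_{x,n}\in U_k$, and the radii of the $U_k$ tend to $0$. So $(\delta_{x,n})$ and $(\mu_k)$ have the same limit points, that is, $\V(x)=K$.
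\end{proof}

\subsection{Avoiding a cover.}\label{good}
Fix a real number $s$ and $\epsilon,\delta>0$. No single partition need have small boundary for all the measures in $K$, so we work with a family of partitions.

Choose $z_1,\dots,z_m$ so that the open balls of radius $\epsilon/8$ around them cover $X$. Let $\mathbb P$ be normalized Lebesgue measure on $[\epsilon/8,\epsilon/4]$. For $t$ in this interval, let $\xi_t$ be the partition of $X$ according to the least $i$ with $d(x,z_i)<t$. Then $\diam\xi_t<\epsilon$. For a given $\mu$, the partition $\xi_t$ is $\mu$-regular for all but countably many $t$, and $t\mapsto h_\mu(\xi_t)$ is Borel. Call $\mu\in\Mf$ \emph{good} if
\[
\mathbb P\Big\{t:h_\mu(\xi_t)+\int\varphi\,d\mu>s+3\delta\Big\}>\tfrac34.
\]
The first property below is clear, and the other two follow from Fatou's lemma.

(G1) If $h_\mu(\epsilon)+\int\varphi\,d\mu>s+3\delta$, then $\mu$ is good.

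(G2) If $\theta_j$ converges in entropy to a good measure, then $\theta_j$ is good for large $j$.

(G3) If $\nu'$ is good and $\nu\in\Mf$, then $\eta\nu+(1-\eta)\nu'$ is good for small $\eta$.

Choose $\beta\in(0,\frac12)$ with $b(\beta)+\beta\log m<\delta$. Then choose $\rho>0$ so that $16m\rho/\epsilon<\beta/4$, and so that $|\varphi(x)-\varphi(y)|\le\delta$ whenever $d(x,y)\le\rho$. Note that $\rho$ does not depend on any measure.

\begin{lemma}\label{avoid}
Suppose that $w_s(\Gamma)<\infty$, and let $Y_n$ be the closed set of all $x$ such that $d_n(x,y)\le\rho$ for some $(y,n)\in\Gamma$. Let $\nu,\nu'$ be good ergodic measures, and let $\theta_j$ converge in entropy to a measure in $[\nu,\nu']$. Then the sets $Y_n$ are negligible for $(\theta_j)$. In particular, $\nu(\bigcup_{n\ge N}Y_n)\to0$ for every good ergodic $\nu$.
\end{lemma}
\begin{proof}
Let $W_t$ be the closed set of $x$ such that $|d(x,z_i)-t|\le\rho$ for some $i$. If $x\notin W_t$ and $d(x,y)\le\rho$, then $\xi_t(x)=\xi_t(y)$. For any $\kappa\in\M(X)$, Fubini's theorem gives $\int\kappa(W_t)\,d\mathbb P(t)\le16m\rho/\epsilon$, so $\mathbb P\{t:\kappa(W_t)\ge\beta\}<\frac14$. Excluding four sets of probability less than $\frac14$ and a countable set, we find $t$ such that, for both $\kappa=\nu$ and $\kappa=\nu'$, the partition $\xi=\xi_t$ is $\kappa$-regular and
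\[
\kappa(W_t)<\beta,\qquad h_\kappa(\xi)+\int\varphi\,d\kappa>s+3\delta.
\]
Apply lemma \ref{birkhoff} to the open set $\{\kappa:\kappa(W_t)<\beta\}$, and lemma \ref{smb} with $c=s+3\delta$. It remains to consider those $x\in Y_n$ for which
\[
\delta_{x,n}(W_t)<\beta\quad\text{and}\quad S_n(J_{\theta_j}+\varphi)(x)>(s+3\delta)n.
\]
Fix $(y,n)\in\Gamma$, and take such an $x$ with $d_n(x,y)\le\rho$. The $\xi$-names of $x$ and $y$ of length $n$ differ in fewer than $\beta n$ places. So $x$ lies in one of at most $e^{n(b(\beta)+\beta\log m)}\le e^{\delta n}$ atoms of $\xi^n$ determined by $y$. Also, $S_nJ_{\theta_j}(x)>(s+2\delta)n-S_n\varphi(y)$. By (\ref{info}), the set of these $x$ has $\theta_j$-measure at most $e^{-\delta n}e^{-sn+S_n\varphi(y)}$. The sum over all pairs with $n\ge N$ is at most $e^{-\delta N}w_s(\Gamma)$, for every $j$. This proves the first statement, and the second is the case $\theta_j=\nu=\nu'$.
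\end{proof}

\subsection{Proof of theorem \ref{equality}.}
Write $E=\bigcap_kO_k$ with $O_k$ open.

For (1), take $Y_n=\emptyset$ and let $\EE_k$ consist of all ergodic measures in $\CC\cap\BB_k$. Given $\nu\in\EE_k$, choose $\nu'\in\EE_{k+1}$ and then $\eta$ so small that $\eta\nu+(1-\eta)\nu'\in\BB_{k+1}$. This measure belongs to $\CC$, so it is a limit of measures in $\EE_{k+1}$. Proposition \ref{construct} gives a point of $G_K\cap E$.

For (2), the upper bounds are contained in theorem \ref{upper}, and the last assertion follows from the two formulae by monotonicity. For the lower bounds, note that once the parameters of \S\ref{good} are fixed, (G2) and (G3) give the following.

\smallskip
($*$) \emph{Suppose that $\mu_{k+1}$ is good and $\nu\in\CC$. Then there are a good ergodic $\nu'\in\CC\cap\BB_{k+1}$, a number $\eta\in(0,1)$ and good ergodic measures $\theta_j\in\CC\cap\BB_{k+1}$ which converge in entropy to $\eta\nu+(1-\eta)\nu'$.}
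\smallskip

Indeed, obtain $\nu'$ by approximating $\mu_{k+1}$ in entropy. Take $\eta$ so small that the combination is good and lies in $\BB_{k+1}$, and approximate it in entropy.

\emph{The Pesin--Pitskel pressure.} Let $s<\Theta(K,\varphi)$. Choose $\epsilon,\delta$ so that (G1) applies to every measure in $K$, and take $\rho$ from \S\ref{good}. We show that no $\Gamma$ of finite weight witnesses that $G_K\cap E$ is $(s,\rho)$-null. This way of proving a lower bound is familiar from point-to-set principles \cite{Di}.

Given $\Gamma$, define $Y_n$ as in lemma \ref{avoid}, and let $\EE_k$ consist of the good ergodic measures in $\CC\cap\BB_k$. These sets are non-empty by (G2). Lemma \ref{avoid} and ($*$) verify (a) and (b) of proposition \ref{construct}. So some point of $G_K\cap E$ lies in only finitely many $Y_n$, and hence in only finitely many of the balls given by $\Gamma$. Therefore $P_{G_K\cap E}(\varphi)\ge s$.

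\emph{The packing pressure.} Let $\mu\in K$ and $s<h_\mu+\int\varphi\,d\mu$. Choose $\epsilon,\delta$ so that $\mu$ is good, and take $\rho$ from \S\ref{good}. Suppose that $G_K\cap E\subset\bigcup_iZ_i$ with $\overline{CP}_{Z_i}(\varphi,\rho)<s$ for every $i$. For each $i$, there is then a $\Gamma$ of finite weight whose associated sets $Y_n$ contain $\overline{Z_i}$ for all large $n$. By lemma \ref{avoid}, $\nu(\overline{Z_i})=0$ for every good ergodic $\nu$.

Repeat the proof of (1), with $Y_n=\emptyset$, making two changes at the infinitely many indices $k$ for which $\mu_k=\mu$. We keep only the good measures in $\EE_k$, and we replace $O_k$ by $O_k\setminus\bigcup_{i\le k}\overline{Z_i}$. The hypotheses of proposition \ref{construct} still hold, by (G2) and ($*$). We obtain a point of $G_K\cap E$ which lies in no $Z_i$, a contradiction. Therefore $\Ppack_{G_K\cap E}(\varphi)\ge s$. \qed

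\subsection{Proof of theorem \ref{iff}.}
Theorem \ref{equality} shows that (1) implies (2). Since $\Theta(\{\mu\},0)=h_\mu$, (2) implies (3). Before going on, note that for an open set $U\subset\M(X)$, the set
\[
L(U):=\{x:\V(x)\not\subset U\}=\bigcap_{l\ge1}\bigcup_{n\ge l}\big\{x:D(\delta_{x,n},\M(X)\setminus U)<1/l\big\}
\]
is a $G_\delta$ set.

Suppose that (1) fails. By lemma \ref{criterion}, there are $\mu\in\Mf$ and $s<h_\mu$ with the following property: for each $i$, there is an open set $U_i\ni\mu$ in which every ergodic $\nu$ satisfies $h_\nu(1/i)<s$. Take $\varphi=0$. By (\ref{null}), the set $Z(s,1/i)$ is contained in an $(s,1/i)$-null $G_\delta$ set $H_i$. A generic point of an ergodic measure $\nu$ lies in $H_i$ if $\nu\in U_i$, and in $L(U_i)$ otherwise. Hence
\[
E=\bigcap_{l\ge0}f^{-l}\Big(\bigcap_{i\ge1}\big(H_i\cup L(U_i)\big)\Big)
\]
is full, and $f(E)\subset E$. Since $G_\mu$ misses $L(U_i)$, we have $G_\mu\cap E\subset H_i$ for every $i$. Thus $\htop(G_\mu\cap E)\le s<h_\mu$, and (3) fails.

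One direction of the last statement is theorem \ref{equality}(1). For the other, if an open set $U\ni\mu$ contains no ergodic measure, then $L(U)$ is a full set which misses $G_\mu$. \qed

\section{Examples.}\label{examples}
\subsection{Systems to which the theorem applies.}
If $\mu$ is ergodic, then $\CC=\{\mu\}$ is entropy-approximable, and we recover the formula $P_{G_\mu}(\varphi)=h_\mu+\int\varphi\,d\mu$ of \cite{Bo73}, \cite{PP}.

If $f$ has the approximate product property, then $\Mf$ is entropy-approximable by theorem \ref{app}. This property is strictly weaker than the $g$-almost product property (see \cite{GK}). Uniform separation, together with lemma \ref{count}, shows that $h_\mu(\epsilon)\to h_\mu$ uniformly over ergodic measures. The ergodic decomposition of $h_\mu(\xi)$ extends this to all of $\Mf$. By remark \ref{uniform}, theorem \ref{equality} therefore contains the formulae for saturated sets in \cite{PS07} and \cite{PC}.

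The theorem also applies to every asymptotically $h$-expansive map whose ergodic measures are entropy-dense, however that density was established. For example, it applies to the hereditary $\mathcal B$-free shifts, for which entropy density is proved in \cite{KKK}.

\subsection{Optimality of the bound.}
Let $(X,f)$, $Z$ and $\varphi$ be arbitrary. The map $\iota(x)=(x,fx,f^2x,\dots)$ embeds $(X,f)$ in the shift on $\widehat X=X^{\IN}$. Let $\widehat\varphi$ be $\varphi$ composed with the first coordinate, and let $\widehat Z=\bigcup_{x\in Z}G_{\V(\iota x)}\subset\widehat X$. The embedding does not change $\Theta$, by uniform continuity and because null atoms do not affect entropy. The shift on $\widehat X$ has specification, so
\[
P_{\widehat Z}(\widehat\varphi)=\FPZ,\qquad\Ppack_{\widehat Z}(\widehat\varphi)=\VPZ.
\]
Thus $\FPZ$ is the smallest general upper bound for $\PZ$ which depends only on the family $\{\V(x):x\in Z\}$ and is unchanged when the ambient system is enlarged.

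\subsection{A strict improvement.}
Let $f$ be the shift on $X=\{0,1\}^{\IN}\times[0,1]^{\IN}$, which has specification. Let $\pi$ be the uniform Bernoulli measure on $\{0,1\}^{\IN}$, and let $\pi_j\to\pi$ be measures on periodic orbits. Let $\omega_j$ be the uniform Bernoulli measure on $\{0,1/j\}^{\IN}$. Then $\mu_j=\pi_j\times\omega_j$ converges to $\mu=\pi\times\delta_{0^\infty}$, and $K=\bigcup_j[\mu_j,\mu]$ is a continuum. Every measure in $K$ has entropy $\log2$.

The supports of the $\omega_j$ shrink to a point, so for each $\epsilon$ we have $h_{\mu_j}(\epsilon)=0$ when $j$ is large. Hence
\[
\htop(G_K)=P^\flat_{G_K}(0)=0<\log2=\inf_{\kappa\in K}h_\kappa=P^\ast_{G_K}(0).
\]

\subsection{Level sets and irregular sets.}
Suppose that $\Mf$ is entropy-approximable, and let $\psi\in C(X)$. The level set $X_\alpha=\{x:\frac1nS_n\psi(x)\to\alpha\}$ is the union of the sets $G_K$ with $K\subset\{\mu:\int\psi\,d\mu=\alpha\}$. This union includes the case of singletons $K$, so theorem \ref{equality} gives
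\[
P_{X_\alpha}(\varphi)=\Ppack_{X_\alpha}(\varphi)=P^\ast_{X_\alpha}(\varphi)=\sup\Big\{h_\mu+\int\varphi\,d\mu:\mu\in\Mf,\ \int\psi\,d\mu=\alpha\Big\}.
\]

Now suppose that $\int\psi\,d\mu$ is not constant on $\Mf$. Given $\mu$, choose $\nu$ with a different integral and let $K=[\mu,(1-\eta)\mu+\eta\nu]$. The averages of $\psi$ diverge on $G_K$, and
\[
\Theta(K,\varphi)\ge(1-\eta)h_\mu+\int\varphi\,d\mu-2\eta\|\varphi\|_\infty.
\]
By the classical variational principle, the set of points where these averages diverge has full pressure. Both conclusions are proved under specification in \cite{Th09}, \cite{Th10} and \cite{Th}.

\subsection{The role of full sets.}
We cannot restrict to $E=X$ in theorem \ref{iff}. Let $X$ be the subshift of binary sequences in which every block of length $n$ contains at most $1+\sqrt n$ changes of symbol. Its invariant measures are $\mu_t=t\delta_{0^\infty}+(1-t)\delta_{1^\infty}$, so the ergodic measures are not dense. For $0<t<1$ and $C\ge4/\min\{t,1-t\}$, the concatenation of the words $0^{\lceil Ctk\rceil}1^{\lceil C(1-t)k\rceil}$, $k\ge1$, belongs to $X$ and is generic for $\mu_t$. So $\htop(G_\mu)=0=h_\mu$ for every invariant $\mu$.

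\section{Generic points in a non-compact ambient space.}\label{noncompact}
The freedom to choose $\CC$ and $E$ lets us dispense with compactness. Gelfert and Kwietniak \cite[Theorem 1.1]{GK} derived both the density of ergodic measures and the existence of generic points from closing and linking properties of periodic orbits. In fact, the first conclusion implies the second.

\begin{theorem}
Let $g$ be a continuous map of a Polish space $Y$ whose ergodic measures are dense among its invariant probability measures. Then every non-empty compact connected set $K$ of invariant probability measures equals $\V(y)$ for some $y\in Y$. Every invariant probability measure has a generic point.
\end{theorem}
\begin{proof}
Embed $Y$ in the Hilbert cube $H$. Then $y\mapsto(y,gy,g^2y,\dots)$ is an equivariant homeomorphism onto a subset $E$ of the shift space $X=H^{\IN}$. Being Polish, $E$ is a $G_\delta$ set. The weak topology on probability measures on $E$ is the one induced from $\M(X)$. So $\CC=\{\mu\in\Mf:\mu(E)=1\}$ is approximable, and theorem \ref{equality}(1) provides $y\in G_K\cap E$. When $K=\{\mu\}$, the measures $\delta_{y,n}$ converge to $\mu$ in $\M(X)$, and hence also as measures on $E$.
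\end{proof}

\appendix
\section{The Approximate Product Property.}
Following \cite{PS05}, we say that $f$ has the approximate product property if for every $\gamma>0$ and all sufficiently large $n$ the following holds. For any points $x_0,x_1,\dots$ there are $x\in X$ and integers $\tau_i\in[n,(1+\gamma)n]$ such that, with $t_i=\tau_0+\dots+\tau_{i-1}$,
\begin{equation}\label{trace}
\#\{0\le l<n:d(f^{t_i+l}x,f^lx_i)>\gamma\}\le\gamma n\qquad\text{for all }i\ge0.
\end{equation}
Pfister and Sullivan proved that this implies entropy density \cite[Theorem 2.1]{PS05}. We need their result partition by partition, and give a direct proof.

\begin{theorem}\label{app}
If $f$ has the approximate product property, then $\Mf$ is entropy-approximable.
\end{theorem}
\begin{proof}
Let $\mu\in\Mf$ and $0<\gamma<1$, and choose $n\ge1/\gamma$ as in the definition. The triples $(x,(x_i),(\tau_i))$ satisfying (\ref{trace}) form a compact space $\Omega$. The continuous map
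\[
F(x,(x_i),(\tau_i))=(f^{\tau_0}x,(x_{i+1}),(\tau_{i+1}))
\]
sends $\Omega$ into itself and factors onto the shift on $X^{\IN}$. So the product measure $\mu^{\IN}$ lifts to an ergodic $F$-invariant measure. Writing $\mathbb E$ for its expectation, set
\[
\theta_\gamma=\frac1{\mathbb E\tau_0}\,\mathbb E\sum_{l<\tau_0}\delta_{f^lx}.
\]
This measure is $f$-invariant. It is ergodic because, if $f^{-1}A=A$, the event $\{x\in A\}$ is $F$-invariant. Each $f^lx_i$ has law $\mu$, so (\ref{trace}) shows that $\theta_\gamma\to\mu$ as $\gamma\to0$.

Let $\xi$ be $\mu$-regular, with $r$ atoms. Let $p$ be $\gamma$ plus the $\mu$-measure of the set of points at distance at most $\gamma$ from the complement of their own atom. Then $p\to0$ as $\gamma\to0$, and we assume that $p\le\frac12$. For $i<k$ and $l<n$, let $e_{i,l}$ be $\xi(f^lx_i)$ if this differs from $\xi(f^{t_i+l}x)$, and a blank symbol otherwise. The probability that $e_{i,l}$ is not blank, averaged over $i$ and $l$, is at most $p$. By concavity, these variables have joint entropy at most $kn(b(p)+p\log r)$.

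Put $M=k\lfloor(1+\gamma)n\rfloor$, and let $\sigma$ be the law of $x$. The variables $\xi^n(x_i)$, $i<k$, are independent. They are determined by $\xi^M(x)$, the $e_{i,l}$ and $\tau_0,\dots,\tau_{k-1}$. Therefore
\[
kn\,h_\mu(\xi)\le kH_\mu(\xi^n)\le H_\sigma(\xi^M)+kn\big(b(p)+p\log r\big)+k\log(n+1).
\]
Since $\sigma\le(\mathbb E\tau_0)\,\theta_\gamma$, the $L^1$ Shannon--McMillan theorem for $\theta_\gamma$ gives
\[
H_\sigma(\xi^M)\le-\int\log\theta_\gamma(\xi^M(x))\,d\sigma(x)=Mh_{\theta_\gamma}(\xi)+o(M).
\]
Dividing by $kn$ and letting $k\to\infty$, we obtain
\[
h_\mu(\xi)\le(1+\gamma)h_{\theta_\gamma}(\xi)+b(p)+p\log r+\tfrac1n\log(n+1).
\]
Thus $\liminf_{\gamma\to0}h_{\theta_\gamma}(\xi)\ge h_\mu(\xi)$. Upper semi-continuity at $\mu$ gives the reverse bound for the upper limit. As $\theta_\gamma$ does not depend on $\xi$, the measures $\theta_{1/j}$ converge in entropy to $\mu$.
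\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} P. Algoet and T. Cover, \emph{A sandwich proof of the Shannon--McMillan--Breiman theorem}, Ann. Probab. 16 (1988).
\bibitem{Bo73} R. Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. 184 (1973).
\bibitem{Cl} V. Climenhaga, \emph{Bowen's equation in the non-uniform setting}, Ergodic Theory Dynam. Systems 31 (2011).
\bibitem{DGS} M. Denker, C. Grillenberger and K. Sigmund, \emph{Ergodic theory on compact spaces}, Lecture Notes in Math. 527, Springer, 1976.
\bibitem{Di} E. Dinowitz, \emph{Point-to-set principles in dynamical systems}, arXiv:2607.21976.
\bibitem{Do} T. Downarowicz, \emph{Entropy in dynamical systems}, Cambridge University Press, 2011.
\bibitem{FLP} A.-H. Fan, L. Liao and J. Peyri\`ere, \emph{Generic points in systems of specification and Banach valued Birkhoff ergodic average}, Discrete Contin. Dyn. Syst. 21 (2008).
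\bibitem{GK} K. Gelfert and D. Kwietniak, \emph{On density of ergodic measures and generic points}, Ergodic Theory Dynam. Systems 38 (2018).
\bibitem{HTWZ} Z. Huang, X. Tian, X. Wang and X. Zhao, \emph{Topological entropy of saturated sets for Lorenz attractors}, arXiv:2610.18148.
\bibitem{JLY} Y. Ji, J. Li and R. Yang, \emph{On the metric mean dimensions of saturated sets}, arXiv:2412.09218.
\bibitem{KKK} J. Konieczny, M. Kupsa and D. Kwietniak, \emph{On $\bar d$-approachability, entropy density and $\mathcal B$-free shifts}, Ergodic Theory Dynam. Systems 43 (2023).
\bibitem{LLST} C. Liang, G. Liao, W. Sun and X. Tian, \emph{Variational equalities of entropy in nonuniformly hyperbolic systems}, Trans. Amer. Math. Soc. 369 (2017).
\bibitem{Mi} M. Misiurewicz, \emph{Topological conditional entropy}, Studia Math. 55 (1976).
\bibitem{PC} Y. Pei and E. Chen, \emph{On the variational principle for the topological pressure for certain non-compact sets}, Sci. China Math. 53 (2010).
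\bibitem{Pe} Ya. Pesin, \emph{Dimension theory in dynamical systems}, University of Chicago Press, 1997.
\bibitem{PP} Ya. Pesin and B. Pitskel, \emph{Topological pressure and the variational principle for noncompact sets}, Funct. Anal. Appl. 18 (1984).
\bibitem{PS05} C.-E. Pfister and W. G. Sullivan, \emph{Large deviations estimates for dynamical systems without the specification property. Application to the $\beta$-shifts}, Nonlinearity 18 (2005).
\bibitem{PS07} C.-E. Pfister and W. G. Sullivan, \emph{On the topological entropy of saturated sets}, Ergodic Theory Dynam. Systems 27 (2007).
\bibitem{Si} K. Sigmund, \emph{On dynamical systems with the specification property}, Trans. Amer. Math. Soc. 190 (1974).
\bibitem{Th09} D. Thompson, \emph{A variational principle for topological pressure for certain non-compact sets}, J. Lond. Math. Soc. 80 (2009).
\bibitem{Th10} D. Thompson, \emph{The irregular set for maps with the specification property has full topological pressure}, Dyn. Syst. 25 (2010).
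\bibitem{Th} D. Thompson, \emph{A thermodynamic definition of topological pressure for non-compact sets}, Ergodic Theory Dynam. Systems 31 (2011).
\bibitem{Wa} P. Walters, \emph{An introduction to ergodic theory}, Springer, 1982.
\bibitem{Yu} Y. Yuan, \emph{A variational principle for the Bowen metric mean dimension of saturated set}, arXiv:2312.15647.
\bibitem{ZC} C. Zhao and E. Chen, \emph{On the topological pressure of the saturated set with non-uniform structure}, arXiv:1605.07845.
\bibitem{ZCC} X. Zhou, E. Chen and W.-C. Cheng, \emph{Packing entropy and divergence points}, Dyn. Syst. 27 (2012).
\end{thebibliography}
\end{document}
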